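# Kodaira Vanishing on Wonderful Varieties in Every Characteristic

Claude

*Autonomous unpublished manuscript*

We prove that the vanishing theorems of Kodaira and Akizuki–Nakano hold, over every field, on the wonderful varieties of De Concini and Procesi [1995]. These varieties are obtained from projective space by blowing up an arrangement of linear subspaces. They include the moduli space $\overline M_{0,n}$ of stable pointed rational curves and the blow-up of projective space at any finite set of points. We also show that "ample" cannot be weakened to "nef and big".

The difficulty is positive characteristic. There Kodaira vanishing fails in general (Raynaud [1978]), even for rational varieties (Lauritzen and Rao [1997]). It holds on Frobenius split varieties (Mehta and Ramanathan [1985]), and Frobenius methods give much more on toric varieties (Buch, Thomsen, Lauritzen and Mehta [1997]). If a smooth projective variety $X$ of characteristic $p$ lifts modulo $p^2$ and $L$ is ample, then Raynaud's argument in Deligne and Illusie [1987] gives
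$$H^a(X,\Omega^b_X\otimes L^{-1})=0\qquad\text{for } a+b<\min(\dim X,p).$$
For $\overline M_{0,n}$ this is the full theorem only when $p\ge n-3$. Other wonderful varieties do not lift modulo $p^2$ at all, and so are not Frobenius split either (Achinger and Zdanowicz [2017]).

The closest earlier result is due to Eur, Fink and Larson [2025]. They prove vanishing theorems in every characteristic on wonderful varieties of hyperplane arrangements, for line bundles restricted from nef line bundles on the permutohedral toric variety. In the other direction, Cascini and Tanaka [2018] show that Kawamata–Viehweg vanishing with a fractional boundary fails on certain wonderful surfaces. Cheng [2025, 2026] studies a numerical version for matroids, concerning the sign of $\chi(L^{-1})$ for nef and big $L$, and proves it in rank three. As far as we know, the vanishing itself was open both for arbitrary ample line bundles and for nef and big ones. The two answers are different.

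**Theorem 0.1** *Let $W$ be a wonderful variety of dimension $d$ over any field, let $B$ be a sum of distinct boundary divisors (possibly zero), and let $L$ be an ample line bundle. Then*
$$H^a(W,\Omega^b_W(\log B)\otimes L^{-1})=0\qquad\text{for } a+b<d.$$
*In particular $H^i(W,\omega_W\otimes L)=0$ for $i>0$.*

**Theorem 0.2** *Let $p$ be a prime, and let $W_d$ be the wonderful variety of the arrangement of all $\mathbf F_p$-rational linear subspaces of $\mathbf P^d$. For every $i$ with $2\le i<d$ there is a big line bundle $L$ on $W_d$, generated by sections that vanish only on the boundary, such that $H^i(W_d,L^{-1})\neq0$.*

As in Raynaud's argument, we deduce vanishing for $L^{-1}$ from vanishing for $L^{-p}$ by means of the de Rham complex. We need no lifting, because on a wonderful variety the sheaves of logarithmic forms can be built from trivial bundles and sheaves on the boundary. The terms involving forms of positive degree then vanish by induction.

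Section 1 isolates this property of a vector bundle, and Section 2 proves a vanishing theorem for any variety whose logarithmic cotangent bundle has it. In Section 3 we verify the property for wonderful varieties and give examples. Section 4 proves Theorem 0.2 with an explicit Čech cocycle. Section 5 states two problems that we do not solve, one of them a case of Cheng's numerical conjecture.

Since cohomology commutes with field extension, we work over an algebraically closed field $k$. A *pair* $(X,D)$ is a smooth connected projective variety with a reduced simple normal crossing divisor. A *stratum* is a connected component of an intersection of components of $D$; this includes $X$ itself. A stratum $T$ is again a pair, whose boundary $D_T$ is cut out by the components of $D$ not containing $T$.

## 1 Vector bundles built from the boundary

Let $(X,D)$ be a pair, and let $\mathcal E$ be a vector bundle generated by a finite family of global sections $(s_e)_{e\in E}$. For $S\subset E$ write $\mathcal E_S$ for the subsheaf generated by the $s_e$ with $e\in S$. We call $S$ *spanning* if $\mathcal E_S=\mathcal E$ at the generic point.

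**Definition 1.1** *The family $(s_e)$ is a* frame *if, for every spanning set $S$,*

*(a) the sheaf $\mathcal E_S$ is locally free;*

*(b) for each $e\in E$ we have $\mathcal E_{S\cup\{e\}}/\mathcal E_S\cong\mathcal O_Z$, where $Z$ is a sum of distinct components of $D$, possibly zero.*

The quotient in (b) is generated by $s_e$, so we may take the isomorphism to send $s_e$ to $1$. The definition abstracts the behavior under deletion of the tautological bundles of Berget, Eur, Spink and Tseng [2023]. Deletion and contraction were used to study the cohomology of those bundles by Eur [2024].

**Lemma 1.2** *Let $(s_e)$ be a frame for $\mathcal E$. If $S$ is spanning, then $(s_e)_{e\in S}$ is a frame for $\mathcal E_S$. If $T$ is a stratum, then $(s_e|_T)$ is a frame for $\mathcal E|_T$ on $(T,D_T)$.*

*Proof.* The first statement is immediate. For the second, suppose that $S$ generates $\mathcal E|_T$ at the generic point $\eta$ of $T$. By Nakayama's Lemma $\mathcal E_S=\mathcal E$ near $\eta$, so $S$ is spanning on $X$. The map of vector bundles $\mathcal E_S|_T\to\mathcal E|_T$ is an isomorphism at $\eta$, hence injective. Its image is $(\mathcal E|_T)_S$, which proves (a).

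The same applies to $S\cup\{e\}$, so the quotient in (b) on $T$ is $\mathcal O_{Z\cap T}$. Since $\eta\notin Z$ and $D$ has simple normal crossings, $Z\cap T$ is a sum of distinct components of $D_T$. ∎

The next result says that, in the range of the Akizuki–Nakano theorem, a bundle with a frame behaves like a trivial bundle.

**Proposition 1.3** *Let $L$ be a line bundle on $X$ and let $m\ge0$. Suppose that $H^i(T,L^{-1})=0$ for every stratum $T\ne X$ and every $i<\dim T-m$. If $\mathcal E$ has a frame, $a+b<\dim X-m$, and $H^a(X,L^{-1})=0$, then*
$$H^a(X,\textstyle\bigwedge^b\mathcal E\otimes L^{-1})=0.$$

*Proof.* We may assume $b\ge1$. By induction on $\dim X$ and Lemma 1.2, every stratum $T\neq X$ satisfies
$$H^i(T,\textstyle\bigwedge^j\mathcal E|_T\otimes L^{-1})=0\qquad\text{for } i+j<\dim T-m.\tag{1}$$

Let $Z$ be a sum of distinct components $Z_i$ of $D$. The Mayer–Vietoris complex
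$$0\to\mathcal O_Z\to\bigoplus_i\mathcal O_{Z_i}\to\bigoplus_{i<j}\mathcal O_{Z_i\cap Z_j}\to\cdots$$
resolves $\mathcal O_Z$, with strata of codimension $c$ in degree $c-1$. Since
$$(a-c+1)+(b-1)<(\dim X-c)-m,$$
it follows from (1) that
$$H^a(Z,\textstyle\bigwedge^{b-1}\mathcal E|_Z\otimes L^{-1})=0.\tag{2}$$

We now use induction on the size of the frame. If it equals the rank, then $\mathcal E$ is trivial and the conclusion is our hypothesis. Otherwise some $S=E\setminus\{e\}$ is spanning. Then $\mathcal E_S$ is the kernel of a map $\rho:\mathcal E\to\mathcal O_Z$ with $\rho(s_e)=1$, and we may assume $Z\ne0$. Write $\mathcal E|_Z=\mathcal O_Zs_e\oplus\mathcal K$, where $\mathcal K$ is the kernel of $\rho|_Z$.

Near a point of $Z$, let $f$ be an equation of $Z$, and choose a basis $s_e,u_2,\dots,u_r$ of $\mathcal E$ with $\rho(u_i)=0$. Then $fs_e,u_2,\dots,u_r$ is a basis of $\mathcal E_S$. These bases show that contraction with $\rho$ gives an exact sequence
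$$0\to\textstyle\bigwedge^b\mathcal E_S\to\bigwedge^b\mathcal E\to\bigwedge^{b-1}\mathcal K\to0.$$
Tensor it with $L^{-1}$. The left term has no $H^a$, by induction on the size of the frame. The right term has none by (2), because $\bigwedge^{b-1}\mathcal K$ is a direct summand of $\bigwedge^{b-1}\mathcal E|_Z$. ∎

## 2 Descent along Frobenius

The argument works for partially ample line bundles as well. Following Sommese [1978], we call $L$ *$m$-ample* if some positive power of $L$ is globally generated and defines a morphism whose fibers have dimension at most $m$. Thus $0$-ample means ample. The property passes to positive powers and to strata. Serre vanishing on the image of the morphism, the Leray spectral sequence and Serre duality show that every stratum $T$ satisfies
$$H^i(T,L^{-N})=0\qquad\text{for } i<\dim T-m\text{ and all } N\gg0.\tag{3}$$

**Theorem 2.1** *Let $(X,D)$ be a pair such that $\Omega^1_X(\log D)$ has a frame, and let $L$ be an $m$-ample line bundle on $X$. If $T$ is a stratum and $B$ is a sum of distinct components of $D_T$, then*
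$$H^a(T,\Omega^b_T(\log B)\otimes L^{-1})=0\qquad\text{for } a+b<\dim T-m.$$

*Proof.* Suppose first that $k$ has characteristic $p>0$. We use induction on $\dim T$, treating all positive powers of $L$ together. Set $n=\dim T-m$, which we may assume positive, and write $\Omega^b=\Omega_T^b(\log D_T)$. For $0\le s\le n$ consider the statement
$$(V_s):\qquad H^a(T,L^{-N})=0\quad\text{for all } a<s\text{ and all } N\ge1.$$
The statement $(V_0)$ is trivial.

*Step 1.* We claim that $(V_s)$ implies
$$H^a(T,\Omega^b\otimes L^{-N})=0\qquad\text{for } a<s,\quad a+b<n,\quad N\ge1.\tag{4}$$
The bundle $\mathcal E=\Omega^1_X(\log D)|_T$ has a frame by Lemma 1.2, and the theorem is known for the strata properly contained in $T$. Proposition 1.3 therefore gives (4) with $\bigwedge^b\mathcal E$ in place of $\Omega^b$.

If $T$ has codimension $c$, the residues along the components of $D$ containing $T$ give an exact sequence
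$$0\to\Omega^1\to\mathcal E\to\mathcal O_T^{\oplus c}\to0.$$
Thus $(\bigwedge^b\mathcal E)/\Omega^b$ is filtered by copies of $\Omega^j$ with $j<b$. By induction on $b$, its twist by $L^{-N}$ has no $H^{a-1}$. Hence $H^a(\Omega^b\otimes L^{-N})$ injects into $H^a(\bigwedge^b\mathcal E\otimes L^{-N})=0$.

*Step 2.* We claim that $(V_s)$ implies $(V_{s+1})$ if $s<n$. Let $F$ be the absolute Frobenius of $T$. The complex $F_*\Omega^\bullet$ is $\mathcal O_T$-linear, and the logarithmic Cartier isomorphism identifies its $b$th cohomology sheaf with $\Omega^b$ (Katz [1970], Section 7; Esnault and Viehweg [1992], Section 9). Put
$$K^\bullet=F_*\Omega^\bullet\otimes L^{-N}.$$
Its terms are $F_*(\Omega^b\otimes L^{-pN})$. We obtain two spectral sequences converging to $\mathbf H^{a+b}(T,K^\bullet)$:
$${}'E_1^{b,a}=H^a(T,\Omega^b\otimes L^{-pN}),\qquad {}''E_2^{a,b}=H^a(T,\Omega^b\otimes L^{-N}).$$

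In the first, (4) kills every term of total degree $s$ except $H^s(T,L^{-pN})$. In the second, (4) kills every term of total degree $s-1$. So no nonzero differential reaches ${}''E^{s,0}$, and $H^s(T,L^{-N})$ injects into $\mathbf H^s(T,K^\bullet)$. Consequently
$$H^s(T,L^{-pN})=0\quad\Longrightarrow\quad H^s(T,L^{-N})=0.$$
By (3) we have $H^s(T,L^{-p^eN})=0$ for large $e$, and the claim follows.

*Step 3.* We now know $(V_n)$, so (4) is the theorem for $B=D_T$. For other $B$ we use descending induction on the number of components. If $Z$ is a component of $D_T$ not in $B$, there is a residue sequence
$$0\to\Omega^b_T(\log B)\to\Omega^b_T(\log(B+Z))\to\Omega_Z^{b-1}(\log B|_Z)\to0.$$
After twisting by $L^{-1}$, the middle term has no $H^a$, and the last has no $H^{a-1}$ by induction on the dimension. This completes the proof in characteristic $p$.

In characteristic zero, the hypotheses involve finitely many varieties, morphisms and exact sequences of sheaves. We spread these out over a finitely generated subring of $k$. After localizing this ring, the hypotheses hold on every geometric fiber. The result follows from the positive characteristic case by semicontinuity. ∎

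**Example 2.2** A basis of a trivial bundle is a frame, so the theorem recovers Akizuki–Nakano vanishing on smooth projective toric varieties and on abelian varieties. The hypothesis also passes to products of pairs, by taking the union of the two frames.

## 3 The case of wonderful varieties

We first recall the construction. Let $A$ be the space of linear forms on $\mathbf P^d$. A nonzero subspace $G\subset A$ has a zero locus $\Lambda_G$ and defines a projection $\mathbf P^d\dashrightarrow\mathbf P_G=\operatorname{Proj}\operatorname{Sym}G$.

A finite set $\mathcal G$ of nonzero subspaces, with $A\in\mathcal G$, is a *building set* if every sum of members of $\mathcal G$ is the direct sum of the maximal members that it contains. The *wonderful variety* $W$ of $\mathcal G$ is the closure of the image of
$$\mathbf P^d\dashrightarrow\prod_{G\in\mathcal G}\mathbf P_G.$$
We use the following facts from De Concini and Procesi [1995]; see also Li [2009], which works in arbitrary characteristic.

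(i) $W$ is smooth. It is obtained from $\mathbf P^d$ by blowing up the strict transforms of the $\Lambda_G$, for $G\ne A$, in order of increasing dimension.

(ii) The resulting divisors $D_G$ are the components of a simple normal crossing divisor $D$, the *boundary*, and $W\setminus D=\mathbf P^d\setminus\bigcup\Lambda_G$. When $\dim G=1$, the divisor $D_G$ is the strict transform of the hyperplane $\Lambda_G$.

(iii) If $G_1,\dots,G_r$ are pairwise incomparable and the $D_{G_i}$ have a common point, then the sum of the $G_i$ is direct.

By (i), the order of vanishing along $D_G$ is the multiplicity along $\Lambda_G$, and $D_G$ has coefficient $\dim G-1$ in $K_{W/\mathbf P^d}$.

Adding a one-dimensional member to $\mathcal G$ enlarges the boundary but does not change $W$, since the new factor $\mathbf P_G$ is a point. This gives the familiar reduction to hyperplane arrangements.

**Lemma 3.1** *By adding one-dimensional members, any building set can be enlarged to one in which every member is spanned by one-dimensional members.*

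*Proof.* Suppose that $G$ is not so spanned. Since $k$ is infinite, we can choose $\ell\in G$ such that every sum of members containing $\ell$ contains $G$. In particular, $\ell$ is outside the span of the one-dimensional members contained in $G$. It suffices to show that $\mathcal G\cup\{k\ell\}$ is a building set, for we can then repeat the construction.

Let $\Sigma$ be a sum of members of the new set, and let $\Sigma_0$ be the sum of the old members contained in $\Sigma$. If $\Sigma=\Sigma_0$, its maximal members are unchanged, because $\ell\in\Sigma$ implies $G\subset\Sigma$. Otherwise $\Sigma=\Sigma_0\oplus k\ell$, and its maximal members are $k\ell$ and those of $\Sigma_0$. ∎

Assume that $\mathcal G$ has been enlarged in this way, and let $\ell_0,\dots,\ell_n$ be generators of its one-dimensional members.

**Proposition 3.2** *The forms $s_e=\operatorname{dlog}(\ell_e/\ell_0)$, for $1\le e\le n$, are a frame for $\mathcal E=\Omega^1_W(\log D)$.*

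*Proof.* On $W$ we have
$$\operatorname{div}(\ell_e/\ell_f)=\sum_{\ell_e\in G\ne A}D_G-\sum_{\ell_f\in G\neq A}D_G,\tag{5}$$
so the $s_e$ are global logarithmic forms. Off the boundary, $s_e$ is a unit multiple of the differential of the affine function $\ell_e/\ell_0$. Hence $S$ is spanning if and only if the linear forms indexed by $S'=S\cup\{0\}$ span $A$. Fix such an $S$. For $G\in\mathcal G$, let $G_S$ be the span of those $\ell_e\in G$ with $e\in S'$.

Let $x\in W$, and let $\mathcal N$ consist of $A$ and those $G$ with $x\in D_G$. By (iii), the members of $\mathcal N$ containing a given nonzero form make a chain. Thus $\mathcal N$ is a tree with root $A$, and the children of any member have direct sum. Working from the leaves to the root, we can therefore choose $I\subset S'$ such that $(\ell_i)_{i\in I}$ is a basis of $A$ containing a basis of $G_S$ for every $G\in\mathcal N$. Fix $j\in I$.

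Given $e\in S'$, let $G$ be the smallest member of $\mathcal N$ containing $\ell_e$. Write $\ell_e=\sum c_i\ell_i$, the sum being over those $i\in I$ with $\ell_i\in G$. Every member of $\mathcal N$ containing $\ell_e$ contains these $\ell_i$, so by (5) the functions $\ell_i/\ell_e$ are regular at $x$. The identity
$$\operatorname{dlog}(\ell_e/\ell_j)=\sum_i c_i\,\frac{\ell_i}{\ell_e}\operatorname{dlog}(\ell_i/\ell_j)$$
shows that $\mathcal E_S$ is generated at $x$ by the $d$ forms $\operatorname{dlog}(\ell_i/\ell_j)$ with $i\in I\setminus\{j\}$. Since $\mathcal E_S$ has rank $d$, it is free at $x$. This proves (a).

The wedge product of these forms is a rational $d$-form whose divisor on $\mathbf P^d$ is $-\sum_{i\in I}\{\ell_i=0\}$. For $G\in\mathcal N\setminus\{A\}$, exactly $\dim G_S$ of the $\ell_i$ lie in $G$. The order of the $d$-form along $D_G$ is therefore $\dim G-1-\dim G_S$. As $\det\mathcal E=\omega_W(D)$, the determinant of $\mathcal E_S\to\mathcal E$ has divisor
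$$\sum_{G\ne A}(\dim G-\dim G_S)\,D_G.\tag{6}$$
For $S=\{1,\dots,n\}$ this is zero, so the $s_e$ generate $\mathcal E$.

Finally, adding an element $e$ to $S$ raises each $\dim G_S$ by at most one. By (6), the determinant of $\mathcal E_S\to\mathcal E_{S\cup\{e\}}$ defines a sum $Z$ of distinct boundary divisors. The cokernel is cyclic, so its annihilator is its zeroth Fitting ideal, which is the ideal of $Z$. This proves (b). ∎

*Proof of Theorem 0.1.* Enlarge the boundary by Lemma 3.1, and apply Proposition 3.2 and Theorem 2.1 with $T=W$ and $m=0$. ∎

For $m$-ample $L$, the same argument gives vanishing in the range $a+b<d-m$.

**Example 3.3 [Pointed rational curves]** Let $A$ be spanned by the differences of variables $x_1,\dots,x_{n-1}$. For each set $I$ of at least two indices, let $G_I$ be spanned by the $x_i-x_j$ with $i,j\in I$. The wonderful variety of this building set is $\overline M_{0,n}$ (Kapranov [1993]; for arbitrary characteristic see Hassett [2003], Section 6). Thus Kodaira and Akizuki–Nakano vanishing hold on $\overline M_{0,n}$ for all $n$, over every field.

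If $L$ is ample on $\overline M_{0,n}$ over $\mathbf Z$, it follows by cohomology and base change that $\omega\otimes L$ has no higher cohomology, including torsion. Its global sections form a free abelian group whose formation commutes with reduction modulo every prime.

**Example 3.4 [Fat points]** Let $x_1,\dots,x_r$ be distinct points of $\mathbf P^d$, with $d\ge2$. The spaces of linear forms vanishing at the individual points form a building set together with $A$. Its wonderful variety is the blow-up at the points. Write $H$ for the hyperplane class and $D_i$ for the exceptional divisors. If $\mu_i\geq 1$ and
$$(t+d+1)H-\sum_i(\mu_i+d-1)D_i$$
is ample, then the points with multiplicities $\mu_i$ impose independent conditions on forms of degree $t$, in every characteristic.

## 4 Nef and big line bundles

In this section $k$ has characteristic $p$. Let $V=k^{d+1}$ have basis $e_0,\dots,e_d$, and let $\phi$ raise coordinates to the $p$th power. We call a subspace *rational* if it is defined over $\mathbf F_p$. The variety $W_d$ belongs to the building set of all nonzero rational subspaces of $A=V^*$.

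We need its known description as a compactified variety of Deligne and Lusztig [1976], and include the short proof. For a subbundle $U\subset V\otimes\mathcal O$, we write $\phi U$ for $F^*U\subset V\otimes\mathcal O$.

**Lemma 4.1** *$W_d$ is the scheme of complete flags $V_1\subset\dots\subset V_d\subset V$ with $\phi V_j\subset V_{j+1}$ for $j<d$.*

*Proof.* Let $X_i$ be the scheme of partial flags $V_1\subset\dots\subset V_i$ satisfying these conditions for $j<i$, and put $V_0=0$. Then $X_1=\mathbf P^d$. Suppose inductively that $X_i$ is obtained by blowing up the rational linear subspaces of dimension less than $i-1$. On $X_i$, Frobenius induces a map
$$\sigma_i:(V_i/V_{i-1})^{\otimes p}\to V/V_i,$$
whose zero scheme is defined by $\phi V_i=V_i$.

The fixed scheme of Frobenius on a Grassmannian is the reduced set of rational points. So the zero scheme of $\sigma_i$ is the disjoint union, over rational subspaces $U$ of dimension $i$, of the corresponding schemes of complete flags in $U$. By induction on $d$, each is smooth and irreducible and maps birationally onto $\mathbf P(U)$. It is therefore the strict transform of $\mathbf P(U)$.

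Its codimension $d+1-i$ is the rank of $V/V_i$, so $\sigma_i$ is a regular section. Hence $X_{i+1}$, the scheme of lines in $V/V_i$ containing the image of $\sigma_i$, is the blow-up of this zero scheme. ∎

Let $L=V/V_d$, and let $y_i\in H^0(W_d,L)$ be the image of $e_i$. These sections generate $L$ and define the morphism $\psi$ sending a flag to the hyperplane $V_d$.

Off the boundary no $V_j$ is rational, and so $V_j\cap\phi V_j=\phi V_{j-1}$. There $V_d$ determines the whole flag, which shows that $\psi$ is generically finite and $L$ is big. The same formula shows that a nonzero rational vector in $V_d$ would lie in $V_1$. Thus the $y_i$ vanish only on the boundary.

**Theorem 4.2** *For every $d\ge2$ we have $H^2(W_d,L^{-1})\ne0$.*

*Proof.* We construct a class and show that its restriction to a surface is nonzero. Let
$$C(u,v)=\frac{(u+v)^p-u^p-v^p}{p}\in\mathbf Z[u,v]$$
be the polynomial that occurs in the addition of Witt vectors. It satisfies
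$$C(u,v)=C(v,w)-C(u+v,w)+C(u,v+w).\tag{7}$$

Let $U_i=\{y_i\ne0\}$. On $U_i\cap U_j$ the difference $e_i/y_i-e_j/y_j$ is a section of $V_d\otimes L^{-1}$. Write $u_{ij}$ for its image in $M=(V_d/V_{d-1})\otimes L^{-1}$, so that $u_{ij}+u_{jl}=u_{il}$. The map $\sigma_d$ gives a map $\sigma:M^{\otimes p}\to L^{1-p}$. By (7), the sections
$$c_{ijl}=y_0^{p-2}\,\sigma\bigl(C(u_{ij},u_{jl})\bigr),\qquad i<j<l,$$
form a Čech 2-cocycle with values in $L^{-1}$.

The flags with $V_j=\langle e_{d-j+1},\dots,e_d\rangle$ for $j\le d-2$ form a copy of $W_2$. On it $y_i=0$ for $i\ge3$, and our cocycle restricts to the corresponding cocycle for $d=2$. We may therefore assume $d=2$.

Now $W_2$ is closed in the flag variety, which is a $\mathbf P^1$-bundle over the target of $\psi$. Thus $R^i\psi_*\mathcal O=0$ for $i>0$, and the cover $U_0,U_1,U_2$ computes the cohomology of $L^{-1}$. If our class were zero, we would have
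$$c_{012}=b_{12}-b_{02}+b_{01},\qquad b_{ij}\in H^0(U_i\cap U_j,L^{-1}).\tag{8}$$

Let $z=(z_0,z_1,z_2)$ be a variable linear form on $V$. Away from the finitely many rational points, define $g:\mathbf P^2\dashrightarrow W_2$ by
$$V_2=\ker\phi z,\qquad V_1=\ker z\cap\ker\phi z.$$
The forms $\phi z$ and $z$ identify $g^*L$ with $\mathcal O(p)$ and $g^*(V_2/V_1)$ with $\mathcal O(1)$. Under these identifications $\sigma$ is the identity, and
$$y_i=z_i^p,\qquad u_{ij}=t_i-t_j,\qquad\text{where } t_i=z_i^{1-p}.$$
The pullback of $b_{ij}$ extends over the missing points, since they have codimension two. We regard it as an element of degree $-p$ in $k[z_0,z_1,z_2,(z_iz_j)^{-1}]$.

Consider the derivation
$$\partial=\sum_i z_i^p\,\frac{\partial}{\partial z_i},$$
whose three-dimensional analogue underlies the construction of Hirokado [1999]. We have $\partial t_i=1$. Also $\partial^p=0$, since $\partial^p$ is a derivation and $\partial^2z_i=0$.

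The derivation $\partial$ kills the $y_i$ and the minors $z_iz_j^p-z_jz_i^p$. These are homogeneous coordinates of $V_2$ and $V_1$, so $\partial$ kills the pullback of every rational function on $W_2$. Applying this to $y_0b_{ij}$ gives $\partial b_{ij}=0$.

Put $h=y_0^{p-2}$ and $\gamma_{ij}=h\,C(t_i-t_j,t_j)$. By (7),
$$c_{012}=\gamma_{12}-\gamma_{02}+\gamma_{01}.$$
Comparing with (8), we see that $\gamma_{ij}-b_{ij}$ is a 1-cocycle. As $H^1(\mathbf P^2,\mathcal O(-p))=0$, we may write
$$\gamma_{ij}-b_{ij}=f_j-f_i,$$
with $f_i$ of degree $-p$ and regular where $z_i\neq0$. Applying $\partial$ gives
$$h\,(t_i^{p-1}-t_j^{p-1})=\partial f_j-\partial f_i.$$
Thus the elements $\partial f_i+h\,t_i^{p-1}$ glue to a global section of $\mathcal O(-1)$, which must be zero. But then
$$0=\partial^pf_i=-h\,\partial^{p-1}(t_i^{p-1})=-(p-1)!\,h\ne0,$$
a contradiction. ∎

*Proof of Theorem 0.2.* Put $j=i-2$. Choose rational subspaces of $A$ of dimensions $d-j+1$ and $j+1$ that meet in a line. By the definition of a wonderful variety, the corresponding projections give a birational morphism
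$$f:W_d\to Y=W_{d-j}\times\mathbf P^j.$$
Let $L'=L\boxtimes\mathcal O(j+1)$, where $L$ is the bundle of Theorem 4.2 on $W_{d-j}$. The Künneth formula gives $H^i(Y,L'^{-1})\neq0$.

Since $W_d$ and $Y$ are smooth, the Jacobian and the trace give maps
$$\mathcal O_Y\to Rf_*\mathcal O_{W_d}\to Rf_*\omega_{W_d/Y}\to\mathcal O_Y.$$
Their composite is generically the identity, hence is the identity. It follows that $H^i(W_d,f^*L'^{-1})\ne0$. The bundle $f^*L'$ is big. It is generated by products of the sections $y_s$ with monomials in rational coordinates on $\mathbf P^j$, and these vanish only on the boundary. ∎

**Example 4.3** For $p=2$ and $d=3$, Theorem 4.2 can be checked by counting cubics. The variety $W_3$ is the blow-up of $\mathbf P^3$ at its 15 rational points and then its 35 rational lines. The $y_i$ are the coordinates of $x\wedge\phi x\wedge\phi^2x$. They have degree 7, and their linear system has multiplicity 3 at the points and 1 along the lines.

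Write $D'$ and $D''$ for the sums of the exceptional divisors over the points and the lines. Then
$$L=7H-3D'-D'',\qquad K=-4H+2D'+D'',\qquad K+L=3H-D'.$$
The cubics through the 15 points have as a basis the six forms $x_i^2x_j+x_ix_j^2$, whereas $\chi(K+L)=20-15=5$. Hence $h^2(L^{-1})=h^1(K+L)=1$.

The induction of Section 2 does not apply here because $L$ is trivial on the strict transforms of the rational planes.

## 5 Two problems on arrangements

Proposition 3.2 uses the fact that each hyperplane has multiplicity zero or one along each boundary divisor. This can fail after further blow-ups of strata.

**Question 5.1** Does Kodaira vanishing hold on every variety obtained from a wonderful variety by repeatedly blowing up strata?

Cheng's conjecture predicts that $(-1)^d\chi(L^{-1})\ge0$ for every combinatorially nef and big class on a loopless matroid of rank $d+1$. For matroids realizable in characteristic zero, this follows from Kawamata–Viehweg vanishing. The bundles of Theorem 0.2 are combinatorially nef, since they are generated by sections with zeros in the boundary. So that argument cannot be extended to realizations in positive characteristic.

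Our results neither prove nor disprove the numerical conjecture. In Example 4.3 the Euler characteristic has the predicted sign in spite of the intermediate cohomology. We do not know the answer even in the realizable case:

**Question 5.2** Is $\chi(W,\omega_W\otimes L)\ge0$ for every nef and big line bundle $L$ on a wonderful variety $W$ in positive characteristic?

## References

P. Achinger, M. Zdanowicz: *Some elementary examples of non-liftable varieties*, Proc. Amer. Math. Soc. 145 (2017), 4717–4729.

A. Berget, C. Eur, H. Spink, D. Tseng: *Tautological classes of matroids*, Invent. Math. 233 (2023), 951–1039.

A. Buch, J. F. Thomsen, N. Lauritzen, V. Mehta: *The Frobenius morphism on a toric variety*, Tôhoku Math. J. 49 (1997), 355–366.

P. Cascini, H. Tanaka: *Smooth rational surfaces violating Kawamata–Viehweg vanishing*, Eur. J. Math. 4 (2018), 162–176.

R. Cheng: *On the tangent bundle and the divisor theory of a general matroid*, arXiv preprint, 2025.

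R. Cheng: *Numerical Kawamata–Viehweg vanishing for rank-three matroids*, arXiv:2610.41631, 2026.

C. De Concini, C. Procesi: *Wonderful models of subspace arrangements*, Selecta Math. 1 (1995), 459–494.

P. Deligne, L. Illusie: *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987), 247–270.

P. Deligne, G. Lusztig: *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976), 103–161.

H. Esnault, E. Viehweg: *Lectures on Vanishing Theorems*, DMV Seminar 20, Birkhäuser, 1992.

C. Eur: *Cohomologies of tautological bundles of matroids*, Selecta Math. 30 (2024).

C. Eur, A. Fink, M. Larson: *Vanishing theorems for combinatorial geometries*, arXiv:2510.05207, 2025.

B. Hassett: *Moduli spaces of weighted pointed stable curves*, Adv. Math. 173 (2003), 316–352.

M. Hirokado: *A non-liftable Calabi–Yau threefold in characteristic 3*, Tôhoku Math. J. 51 (1999), 479–487.

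M. Kapranov: *Chow quotients of Grassmannians I*, Adv. Soviet Math. 16, Part 2 (1993), 29–110.

N. Katz: *Nilpotent connections and the monodromy theorem: applications of a result of Turrittin*, Publ. Math. IHÉS 39 (1970), 175–232.

N. Lauritzen, A. P. Rao: *Elementary counterexamples to Kodaira vanishing in prime characteristic*, Proc. Indian Acad. Sci. Math. Sci. 107 (1997), 21–25.

L. Li: *Wonderful compactification of an arrangement of subvarieties*, Michigan Math. J. 58 (2009), 535–563.

V. Mehta, A. Ramanathan: *Frobenius splitting and cohomology vanishing for Schubert varieties*, Ann. of Math. 122 (1985), 27–40.

M. Raynaud: *Contre-exemple au "vanishing theorem" en caractéristique $p>0$*, in C. P. Ramanujam: A Tribute, Springer, 1978, 273–278.

A. Sommese: *Submanifolds of abelian varieties*, Math. Ann. 233 (1978), 229–256.
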